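\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\row}{\rightarrow}
\newcommand{\lrow}{\longrightarrow}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\square$\vskip 4mm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{que}[prop]{Question}
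{\theorembodyfont{\rmfamily}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}}

\begin{document}

\title{Isotropic points and the generic splitting of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vishik's theorem that the {\it isotropic points} of the Balmer spectrum of $\op{DM}_{gm}(k;\ff_2)$ are closed. It rests on an explicit annihilator of the motive of an arbitrary quadric, built from the powers of the hyperplane class. The proof does not use pure symbols, Rost motives, \v{C}ech simplicial schemes or the Milnor conjecture.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero. The points of the Balmer spectrum \cite{Bal1} of Voevodsky's category $\op{DM}_{gm}(k;\ff_2)$ are its prime thick tensor ideals, and the closed points are the minimal ones. The spectra of some subcategories are known, for example those of Artin motives \cite{BG} and of motives of real quadrics \cite{Sch}. For the whole category, a large supply of points comes from the {\it isotropic realisations} of Vishik \cite{Iso}.

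A variety is called {\it anisotropic} if all its closed points have even degree. For a field $L$, let $\An(L)\subset\op{DM}_{gm}(L;\ff_2)$ be the thick tensor ideal generated by the motives of anisotropic $L$-varieties. For any extension $F/k$, put $\wt{F}=F(x_1,x_2,\ldots)$ and
$$
\fa_F=\{U\in\op{DM}_{gm}(k;\ff_2)\,|\,U_{\wt{F}}\in\An(\wt{F})\}.
$$
These ideals are prime by \cite[Theorem 5.13]{INCH}. They are the {\it isotropic points}.

Vishik proved that every $\fa_F$ is closed \cite[Theorem 3.7]{BSPS}. His argument starts from the main theorem of \cite{VPS}, which expresses the isotropy of a projective variety through a pure symbol. For this, the variety is embedded into a quadric, and the quadric into a Pfister quadric. The Rost motive of the latter is annihilated by the {\it reduced Rost motive}. This object is then extended over a smooth model of its field of definition, the ideal it generates is shown not to depend on the model, and the isotropic points containing it are determined. The last step draws on the motivic cohomology of \v{C}ech simplicial schemes of Pfister quadrics, and so on the solution of the Milnor conjecture.

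Here we show that one can stop at the first quadric. For any smooth quadric $Q$, we use the hyperplane class to cut $i$ Tate motives off each end of $M(Q)$. Over a field where $i$ hyperbolic planes split off the form, the resulting object $W_i$ is, up to twist, the motive of the remaining quadric. Over every point of that quadric, one more hyperbolic plane splits off. An induction then shows that the product $W_Q=\bigotimes_{i\geq 1}W_i$ annihilates $M(Q)$ (Proposition \ref{kills}). If $Q$ is anisotropic, $W_Q$ survives modulo anisotropic varieties, because it has exactly one untwisted Tate cell (Proposition \ref{survives}). A single adjunction brings this annihilator down to $k$ (Proposition \ref{descent}), and closedness follows for all $F/k$ (Theorem \ref{closed}). We also recover the fact that isotropic points are of {\it boundary type}. The other results of \cite{BSPS} on the invariants $\mathcal{G}$ and $\mathcal{H}$, such as their light Rost cycle module structure, are neither used nor reproved.

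The new ingredient is the object $W_Q$; the ideas around it have the following sources. The shape of $W_i$ imitates the reduced Rost motive of \cite{Iso,BSPS}. The induction follows Knebusch's generic splitting tower \cite{Kn}, which has been applied to mixed motives of quadrics by Bachmann \cite{Bac} and Vishik \cite{Pic}. The functor detecting $W_Q$ is a form of Bachmann's {\it geometric fixed point functor} \cite{Bac}. The passage from a variety to a quadric is a theorem of Colliot-Th\'el\`ene and Levine \cite{CTL}, and is also the first step of \cite{VPS}; we include its short proof. The use of $W^{\vee}\otimes W$ for descent is adapted from the co-algebra argument of \cite[Proposition 2.6]{BSPS} (see also \cite[Theorem 1.7]{Bal2}). No result of \cite{BSPS} or \cite{VPS} is assumed, and the primality of $\fa_F$ is needed only to speak of it as a point.

Section \ref{two} lists the general facts on motives that we use, and then constructs and studies $W_Q$. In Section \ref{three} we produce an annihilator for every object of $\fa_F$ and deduce the theorem.

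\section{Test objects}
\label{two}

All fields have characteristic zero. We write $\Dm(S)=\op{DM}_{gm}(S;\ff_2)$ and denote its unit by $T$. We put $N\{j\}=N(j)[2j]$ and write $\la N\ra$ for the thick tensor ideal generated by $N$.

\subsection{Geometric motives}

We use the following standard facts. Here $L$ is any field.

\begin{itemize}
\item[(M1)] The category $\Dm(L)$ is rigid. It contains $\op{Chow}(L;\ff_2)$ as a full tensor subcategory, and is generated as a thick subcategory by the objects $M(Y)\{j\}$ with $Y$ smooth projective. If $S\subset Z$ is a closed embedding of smooth varieties of pure codimension $c$, there is a Gysin triangle $M(Z\backslash S)\row M(Z)\row M(S)\{c\}$. See \cite{Vo}.

\item[(M2)] For a smooth variety $\pi:Y\row\op{Spec}(L)$, the tensor functor $\pi^*:\Dm(L)\row\Dm(Y)$ has a left adjoint $\pi_{\#}$. It satisfies $\pi_{\#}T=M(Y)$ and $\pi_{\#}(\pi^*U\otimes C)\cong U\otimes\pi_{\#}C$. See \cite[Section 11.1]{CD1}.

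\item[(M3)] For any extension $E/L$, the category $\Dm(E)$ is the filtered $2$-colimit of the categories $\Dm(\op{Spec}(R))$, where $R$ runs over the smooth $L$-subalgebras of $E$ \cite[Example 2.6(2), Proposition 2.7]{CD2}. So objects and morphisms over $E$ are defined over some $R$, and an object which vanishes over $E$ does so over some $R$.

\item[(M4)] The embedding $\op{Chow}(L;\ff_2)\row K^b(\op{Chow}(L;\ff_2))$ extends to an exact functor $t$ on $\Dm(L)$, the {\it weight complex} of Bondarko. See \cite[Section 6]{Bo} and \cite[Corollary 3.5]{So}.

\item[(M5)] Let $Q$ be the $d$-dimensional quadric of a non-degenerate form $\hh\perp q'$, where $\hh$ is the hyperbolic plane. Let $Q'$ be the quadric of $q'$, which is empty if $\dim(q')\leq 1$. Then $M(Q)\cong T\oplus M(Q')\{1\}\oplus T\{d\}$. This observation of Rost \cite{Ro} comes from filtering $Q$ by a rational point and its tangent hyperplane section; see \cite[Proposition 2.1]{MQ}.
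\end{itemize}

The graph of a morphism $Z\row X$ is a section of the projection $Z\times X\row Z$. Hence
\begin{equation}
\label{graph}
M(Z)\in\la M(X)\ra\quad\text{whenever there is a morphism }Z\row X.
\end{equation}

\begin{rem}
\label{conv}
\begin{itemize}
\item[$(1)$] Smooth projective anisotropic varieties suffice to generate $\An(L)$. Indeed, resolution of singularities and blow-up triangles \cite[Section 4.1]{Vo} express the motive of an anisotropic variety through the motives of smooth quasi-projective varieties $Z$ mapping to it. Such a $Z$ is anisotropic. So is a smooth projective compactification $X$ of it, as zero-cycles on $X$ can be moved into $Z$. Now apply (\ref{graph}).
\item[$(2)$] Let $L=K(t_1,\ldots,t_r)$ be purely transcendental over $K$, and let $X/K$ be projective. The map $\CH_0(X)\row\CH_0(X_L)$ is onto by homotopy invariance and localisation. So $X_L$ is anisotropic if $X$ is, and restriction sends $\An(K)$ into $\An(L)$.
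\end{itemize}
\end{rem}

\begin{lem}
\label{points}
Let $Z$ be a smooth $L$-variety and $N\in\Dm(L)$. If $N_{L(z)}=0$ for every point $z$ of the scheme $Z$, then $M(Z)\otimes N=0$.
\end{lem}

\begin{proof}
Let $O\subset Z$ be maximal among the open subsets with $M(O)\otimes N=0$. Suppose that $O\neq Z$. By (M3), a generic point of the reduced scheme $Z\backslash O$ has a smooth connected open neighbourhood $S\subset Z\backslash O$ over which $N$ vanishes. Then $M(S)\otimes N=0$ by (M2). The set $O\cup S$ is open in $Z$, and the Gysin triangle for $S\subset O\cup S$ gives $M(O\cup S)\otimes N=0$. This contradicts the choice of $O$.
\end{proof}

\subsection{Truncated motives of quadrics}

Let $Q$ be a smooth projective quadric of dimension $d\geq 1$ over $L$, given by a form $q$. Put $m=\lfloor d/2\rfloor+1$, the largest possible Witt index of a form of dimension $d+2$. For $0\leq i\leq m$, let
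$$
A_i=\bigoplus_{0\leq j<i}T\{d-j\},\qquad B_i=\bigoplus_{0\leq j<i}T\{j\}.
$$
We have $\Hom(T\{d-j\},M(Q))=\CH^j(Q)/2=\Hom(M(Q),T\{j\})$. So the powers $h^j$ of the hyperplane class, for $0\leq j<i$, define morphisms
$$
A_i\stackrel{a_i}{\lrow}M(Q)\stackrel{b_i}{\lrow}B_i.
$$
Their composition is zero. Indeed, there are no non-zero maps $T\{d-j\}\row T\{j'\}$ unless $j+j'=d$, and in that case the corresponding component of $b_ia_i$ is $\deg(h^d)=2=0$. We may therefore choose a lift $\wt{a}_i$ of $a_i$ to $R_i=\op{Cone}(b_i)[-1]$ and form distinguished triangles
\begin{equation}
\label{triangles}
B_i[-1]\row R_i\row M(Q)\stackrel{b_i}{\lrow}B_i,\qquad
A_i\stackrel{\wt{a}_i}{\lrow}R_i\row W_i\row A_i[1].
\end{equation}

\begin{defi}
We call $W_i\in\Dm(L)$ the $i$-th truncated motive of $Q$, and put
$$
W_Q=W_1\otimes\ldots\otimes W_m.
$$
\end{defi}

\begin{exa}
We always have $W_0=M(Q)$. For a conic, $m=1$ and $W_Q=W_1$ is the reduced Rost motive of the corresponding symbol of degree two.
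\end{exa}

\begin{lem}
\label{split}
Let $E/L$ be an extension such that $q_E\cong i\hh\perp q'$, and let $Q'$ be the quadric of $q'$. Then $(W_i)_E\cong M(Q')\{i\}$.
\end{lem}

\begin{proof}
We work over $E$. For each $j<i$, the quadric contains a linear subspace of dimension $j$, whose class $l_j$ satisfies $\deg(h^jl_j)=1$. These classes define a section $B_i\row M(Q)$ of $b_i$ and a retraction $M(Q)\row A_i$ of $a_i$. The latter also gives a retraction of $\wt{a}_i$. So both triangles (\ref{triangles}) split. Comparing with (M5), applied $i$ times, we get
$$
A_i\oplus B_i\oplus W_i\cong M(Q)\cong A_i\oplus B_i\oplus M(Q')\{i\}.
$$

It remains to cancel the summands $P=T\{j\}$ one at a time, using $\op{End}(P)=\ff_2$. Consider an isomorphism $P\oplus N\row P\oplus N'$. If its component $P\row P$ is $1$, row and column operations make it diagonal, and so $N\cong N'$. If this component is $0$, then the component $\gamma:P\row N$ of the inverse is a section of the component $N\row P$. Precomposing with $\left(\begin{smallmatrix}1&0\\ \gamma&1\end{smallmatrix}\right)$ brings us to the first case.
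\end{proof}

\begin{prop}
\label{kills}
$M(Q)\otimes W_Q=0$.
\end{prop}

\begin{proof}
We show, by descending induction on $i$, that
$$
(W_i\otimes\ldots\otimes W_m)_E=0\quad\text{for every }E/L\text{ such that }q_E\text{ has Witt index}\geq i.
$$
The proposition is the case $i=0$, $E=L$.

Write $q_E\cong i\hh\perp q'$, so that $(W_i)_E\cong M(Q')\{i\}$ by Lemma \ref{split}. If $i=m$, then $\dim(q')\leq 1$ and $Q'$ is empty, as required. If $i<m$, put $N=(W_{i+1}\otimes\ldots\otimes W_m)_E$. For any point $z\in Q'$, the form $q'$ has a non-trivial zero over $E(z)$, so $q_{E(z)}$ has Witt index $\geq i+1$. By induction, $N_{E(z)}=0$. Lemma \ref{points} now gives $M(Q')\otimes N=0$.
\end{proof}

\begin{prop}
\label{survives}
If $Q$ is anisotropic, then $W_Q\notin\An(L)$.
\end{prop}

\begin{proof}
Consider the additive functor from Chow motives to $\ff_2$-vector spaces
$$
\varphi(N)=\Hom(T,N)\big/\{f\,|\,gf=0\text{ for all }g:N\row T\}.
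$$
We have $\varphi(T)=\ff_2$, and $\varphi(T\{j\})=0$ for $j\neq 0$. For smooth projective $X$, a composition $T\row M(X)\{j\}\row T$ is the degree of a zero-cycle on $X$. So $\varphi(M(X)\{j\})=0$ for all $j$ if $X$ is anisotropic.

By (M4), $\varphi$ extends to an exact functor
$$
\Phi=K^b(\varphi)\circ t:\Dm(L)\row K^b(\op{Vect}_{\ff_2}).
$$
By (M1) and Remark \ref{conv}(1), $\An(L)$ is generated as a thick subcategory by the objects $M(X\times Y)\{j\}$, with $X$ and $Y$ smooth projective and $X$ anisotropic. Since $X\times Y$ is anisotropic too, $\Phi$ vanishes on $\An(L)$.

By (\ref{triangles}), $W_i$ is an iterated extension of $B_i[-1]$, $M(Q)$ and $A_i[1]$. For $i\geq 1$, exactly one of the Tate pieces here is untwisted, namely $T[-1]$. All the others have positive twist, since $d-m+1>0$. Consequently, $W_Q$ is an iterated extension of a single copy of $T[-m]$, of shifts of objects $T\{j\}$ with $j>0$, and of objects of $\la M(Q)\ra\subset\An(L)$. The functor $\Phi$ kills all these pieces except the first. Thus $\Phi(W_Q)\cong\ff_2[-m]\neq 0$.
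\end{proof}

\section{Annihilators of isotropic ideals}
\label{three}

To apply the test objects to $\fa_F$, we have to pass from anisotropic varieties to quadrics, and then return to the ground field. The first step is a case of \cite[Theorem 3]{CTL}. The argument below is essentially the one given in \cite[Section 2]{VPS}.

\begin{prop}
\label{quadric}
Let $X$ be an anisotropic projective variety over $K$. Then, over some purely transcendental extension $L=K(t_1,\ldots,t_r)$, the variety $X_L$ lies on a smooth anisotropic quadric $Q$ of positive dimension.
\end{prop}

\begin{proof}
Using a Veronese embedding, present $X$ as the common zero locus of quadratic forms $q_1,\ldots,q_r$ in some $\pp^n$ with $n\geq 2$. They are not all zero, as $X\neq\pp^n$. Let $Q\supset X_L$ be the quadric $\sum t_iq_i=0$ in $\pp^n_L$. Put $O=\pp^n\backslash X$ and
$$
H=\{(x,t)\in O\times\aaa^r\,|\,\textstyle\sum t_iq_i(x)=0\}.
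$$
Then $H\row O$ is a vector bundle, and the generic fibre of $H\row\aaa^r$ is $Q\backslash X_L$. By localisation and homotopy invariance, all the pull-backs
$$
\CH^{n-1}(\pp^n)\row\CH^{n-1}(O)\row\CH^{n-1}(H)\row\CH^{n-1}(Q\backslash X_L)=\CH_0(Q\backslash X_L)
$$
are surjective. So $\CH_0(Q)$ is generated by the class $h^{n-1}$, of degree $2$, and by zero-cycles on $X_L$, whose degrees are even by Remark \ref{conv}(2). Hence $Q$ is anisotropic. It is smooth, because a non-zero vector in the radical of the form would give a rational point.
\end{proof}

The second step is formal.

\begin{prop}
\label{descent}
Let $L/k$ be any extension. Suppose that $U\in\Dm(k)$ and $W\in\Dm(L)$ satisfy $U_L\otimes W=0$. Then there is $V\in\Dm(k)$ with $U\otimes V=0$ and $W\in\la V_L\ra$.
\end{prop}

\begin{proof}
By (M3), the evaluation map $ev:W^{\vee}\otimes W\row T$ is the restriction of a morphism $e:C\row T$ in $\Dm(Y)$, where $\pi:Y\row\op{Spec}(k)$ is the spectrum of a smooth subalgebra of $L$. Since $U_L\otimes W^{\vee}\otimes W=0$, we may enlarge this subalgebra so that $\pi^*U\otimes C=0$. Put $V=\pi_{\#}C$. Then $U\otimes V=0$ by (M2).

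By adjunction, $e:C\row T=\pi^*T$ factors through $\pi^*V$. Restricting to $L$, we see that $ev$ factors through $V_L$. Hence the identity of $W$, which is the composition
$$
W\xrightarrow{\ coev\otimes 1\ }W\otimes W^{\vee}\otimes W\xrightarrow{\ 1\otimes ev\ }W,
$$
factors through $W\otimes V_L$. So $W\in\la V_L\ra$.
\end{proof}

\begin{prop}
\label{annihilator}
Let $F/k$ be any extension. For every $U\in\fa_F$, there is $V\in\Dm(k)$ with $U\otimes V=0$ and $V\notin\fa_F$.
\end{prop}

\begin{proof}
Put $K=\wt{F}$. The object $U_K$ lies in the ideal generated by finitely many smooth projective anisotropic $K$-varieties. So $U_K\in\la M(X)\ra$, where $X$ is their disjoint union. Choose $L/K$ and $Q\supset X_L$ as in Proposition \ref{quadric}. By (\ref{graph}), $U_L\in\la M(Q)\ra$, and so $U_L\otimes W_Q=0$ by Proposition \ref{kills}. Proposition \ref{descent} provides $V\in\Dm(k)$ with $U\otimes V=0$ and $W_Q\in\la V_L\ra$.

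If $V$ belonged to $\fa_F$, then $V_L$ would belong to $\An(L)$ by Remark \ref{conv}(2), and so would $W_Q$. This is impossible by Proposition \ref{survives}.
\end{proof}

Vishik's theorem follows at once.

\begin{thm}
\label{closed}
Let $k$ be a field of characteristic zero. For every extension $F/k$, the isotropic point $\fa_F$ is closed in $\op{Spc}(\op{DM}_{gm}(k;\ff_2))$.
\end{thm}

\begin{proof}
The closure of $\fa_F$ consists of the prime ideals $\fb\subset\fa_F$ \cite[Proposition 2.9]{Bal1}. Let $\fb$ be one of them, let $U\in\fa_F$, and take $V$ as in Proposition \ref{annihilator}. Then $U\otimes V=0\in\fb$, while $V\notin\fb$. As $\fb$ is prime, $U\in\fb$. Thus $\fb=\fa_F$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[$(1)$] A point $\fa$ is of {\it boundary type}, in the sense of \cite{BSPS}, exactly when every extended reduced Rost motive in $\fa$ is annihilated by some object outside $\fa$. Proposition \ref{annihilator} gives this for every object of $\fa_F$. So isotropic points are of boundary type.
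\item[$(2)$] The corresponding points of the integral spectrum are closed as well. Reduction of coefficients $\rho:\op{DM}_{gm}(k)\row\Dm(k)$ has a right adjoint $\rho_*$ satisfying the projection formula; it preserves geometric motives because $\rho_*\rho N=N\otimes\op{Cone}(2)$. If $\rho U\in\fa_F$, choose $V\notin\fa_F$ annihilating $\rho U$, and put $V'=\rho_*(V\otimes V^{\vee})$. Then $U\otimes V'=0$. The coevaluation of $V$ factors through $\rho V'$, so $V\in\la\rho V'\ra$ and $\rho V'\notin\fa_F$. The proof of Theorem \ref{closed} now applies to $\rho^{-1}(\fa_F)$.
\end{itemize}
\end{rem}

For an odd prime $p$, the proof of Proposition \ref{quadric} places a $p$-anisotropic projective variety on a $p$-anisotropic hypersurface of degree $p$, possibly singular. Proposition \ref{descent} holds with $\ff_p$-coefficients without change. So the closedness of isotropic points of characteristic $p$, which we do not prove, would follow from a positive answer to the following question.

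\begin{que}
Let $H$ be a $p$-anisotropic projective hypersurface of degree $p$ over a field of the form $\wt{F}$. Is $M(H)$ annihilated by an object of $\op{DM}_{gm}(\wt{F};\ff_p)$ outside the ideal generated by $p$-anisotropic varieties?
\end{que}

\end{document}
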